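\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{klem}[theorem]{Key Lemma}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Equality in the lower bound for Lu's constant and the Schwarz--Pick lemma for the Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ball is the only minimizer of the Lu constant, the supremum of the ratio of the Carath\'eodory metric to the Bergman metric, among smoothly bounded domains in $\mathbb C^n$, $n\geq 2$. Neither pseudoconvexity nor any curvature condition is assumed. The ball is also the only such domain whose Bergman metric is at most $\sqrt{n+1}$ times its Kobayashi metric, and the only one whose Bergman metric decreases under all holomorphic self-maps. The proof turns each inequality into the sub- or superharmonicity of a function on small analytic discs, and shows that this function must be harmonic. As applications, we obtain a parallel result for the K\"ahler--Einstein metric, and we answer a question of Chen, Xiong and Zhang for smoothly bounded domains.
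\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. Bergman metric, Carath\'eodory metric, Kobayashi metric, K\"ahler--Einstein metric, Lu constant, Schwarz lemma, spherical boundary.

Mathematics Subject Classification. Primary 32F45; Secondary 32A25, 32Q20, 32V20.}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbb C^n$ with Bergman kernel $K(z,\zeta)$, and put $K(z):=K(z,z)$. The Bergman, Carath\'eodory and Kobayashi lengths of $X\in\mathbb C^n$ at $z\in\Omega$ are given by
\begin{align*}
B^2(z;X)&:=\sum_{j,l}\frac{\partial^2\log K(z)}{\partial z_j\partial\bar z_l}X_j\overline{X_l},\\
C(z;X)&:=\sup\{|f'(z)X| : f\in\mathcal O(\Omega,\mathbb D),\ f(z)=0\},\\
\kappa(z;X)&:=\inf\{|a| : \psi\in\mathcal O(\mathbb D,\Omega),\ \psi(0)=z,\ a\psi'(0)=X\}.
\end{align*}
One always has $C\leq\kappa$, and on the unit ball $\mathbb B^n$,
\begin{equation}\label{ball}
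B^2=(n+1)C^2=(n+1)\kappa^2.
\end{equation}
Lu \cite{Look} proved that $C\leq B$ on every bounded domain. The best constant
$$
L(\Omega):=\sup_{z\in\Omega,\ X\neq0}\frac{C(z;X)}{B(z;X)}
$$
is known as the {\it Lu constant}. If $\Omega$ is strictly pseudoconvex, then the boundary asymptotics of Diederich \cite{Di} and Graham \cite{IG} give
\begin{equation}\label{Lu}
L(\Omega)\geq\frac1{\sqrt{n+1}}=L(\mathbb B^n),
\end{equation}
as noted in \cite{DWW}. The problem we consider is {\it whether equality in \eqref{Lu} forces $\Omega$ to be biholomorphic to the ball}.

\medskip

The earlier rigidity theorems assume either an identity between metrics or a bound on the curvature. Wong \cite{W} and Stanton \cite{St} characterized the ball when $C$ and $\kappa$ agree and are Hermitian. For strictly pseudoconvex domains with $C^2$ boundary and $n\geq2$, Gaussier and Zimmer \cite{GZ} showed that $B$ is a constant multiple of $\kappa$ only on the ball, and Dong, Wang and Wong \cite{DWW} proved the same for $B$ and $C$; see \cite{Wa} for related results in $\mathbb C^2$. Extending work of Cheung and Wong \cite{CW} on convex domains, the paper \cite{DWW} also shows that such a domain is biholomorphic to the ball if the holomorphic sectional curvature of its Bergman metric is at most $-2L(\Omega)^2$. Equality in \eqref{Lu} provides less information: it is a one-sided inequality between two metrics, which need not touch at any point of $\Omega$.

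\medskip

A second problem comes from Lu's study of the Schwarz lemma. Holomorphic self-maps of the ball decrease the Bergman metric, whereas on a bounded symmetric domain the best constant is the square root of the rank \cite{Look, Ko}. This leads one to ask which domains satisfy the Schwarz--Pick lemma for the Bergman metric. Our main theorem solves both problems for domains with $C^\infty$ boundary.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb C^n$, $n\geq2$, be a bounded domain with $C^\infty$ boundary. Then \eqref{Lu} holds, and the following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $B^2\geq(n+1)C^2$, that is, equality holds in \eqref{Lu};
\item[$(ii)$] $\Omega$ is biholomorphic to $\mathbb B^n$;
\item[$(iii)$] $B^2\leq(n+1)\kappa^2$;
\item[$(iv)$] $B(f(z);f'(z)X)\leq B(z;X)$ for every holomorphic map $f:\Omega\to\Omega$ and all $z$, $X$.
\end{enumerate}
\end{theorem}

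\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] If $B$ is a constant multiple of $C$ or of $\kappa$, then (i) or (iii) holds, according to the size of the constant. So for $C^\infty$ boundaries, Theorem \ref{main} contains the two proportionality theorems of \cite{GZ, DWW} and removes their pseudoconvexity hypothesis.

\item[(b)] By \eqref{ball}, Condition (ii) implies the others. The converse is proved in the order
$$
(iv)\Longrightarrow (i)\text{ or }(iii)\Longrightarrow\text{Key Lemma \ref{key} applies}\Longrightarrow(ii).
$$

\item[(c)] The proof uses the Chern--Moser normal form and Fefferman's expansion. It does not cover boundaries that are only of class $C^2$, and we make no claim for $n=1$.
\end{enumerate}

Our second aim is to show that the rigidity is local. Call $p\in\partial\Omega$ a {\it smooth contact point} if $\partial\Omega$ is a $C^\infty$ hypersurface near $p$ and $\Omega$ lies in a Euclidean ball whose boundary passes through $p$. Every smoothly bounded domain has one, for instance a boundary point farthest from the origin.

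\begin{theorem}\label{local}
Let $\Omega\subset\mathbb C^n$, $n\geq2$, be a bounded domain with a smooth contact point $p$. Suppose that one of the inequalities $B^2\geq(n+1)C^2$ and $B^2\leq(n+1)\kappa^2$ holds throughout $\Omega\cap U$, for some neighborhood $U$ of $p$. Then $\Omega$ is biholomorphic to $\mathbb B^n\setminus N$, where $N$ is a relatively closed set of measure zero across which all $L^2$ holomorphic functions extend.
\end{theorem}

Conversely, every such $\mathbb B^n\setminus N$ satisfies both inequalities.

The argument uses only the boundary behavior of a potential, so it applies to other metrics. A bounded pseudoconvex domain carries a unique complete K\"ahler--Einstein metric with Einstein constant $-(n+1)$, by Cheng and Yau \cite{CY} and Mok and Yau \cite{MY}. We denote its length function by $E$, so that $E=C=\kappa$ on $\mathbb B^n$.

\begin{theorem}\label{KE}
Let $\Omega\subset\mathbb C^n$, $n\geq2$, be a bounded pseudoconvex domain with a smooth contact point $p$. Then each of the conditions
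\begin{enumerate}
\item[$1.$] $E\geq C$ near $p$,
\item[$2.$] $E\leq\kappa$ near $p$,
\end{enumerate}
holds if and only if the universal cover of $\Omega$ is biholomorphic to $\mathbb B^n$.
\end{theorem}

Here $\Omega$ itself need not be the ball, in view of the examples of Burns and Shnider \cite{BS}.

\medskip

Finally, let $b_z:=K(\cdot,z)/\sqrt{K(z)}$, and let $c_{z,X}$ be an extremal function for $C(z;X)$. Lu's inequality follows from the sharper estimate
\begin{equation}\label{CXZ}
C(z;X)\leq\|b_z\,c_{z,X}\|_{L^2(\Omega)}\,B(z;X).
\end{equation}
Chen, Xiong and Zhang \cite{CXZ} showed that \eqref{CXZ} is an equality on the ball, and asked whether this characterizes the ball. We answer their question for smoothly bounded domains.

\begin{cor}\label{question}
Let $\Omega\subset\mathbb C^n$, $n\geq2$, be a bounded domain with $C^\infty$ boundary. Suppose that for all $z\in\Omega$ and $X\neq0$, equality holds in \eqref{CXZ} for some choice of $c_{z,X}$. Then $\Omega$ is biholomorphic to $\mathbb B^n$.
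\end{cor}

Sec.~\ref{Sec2} states the known results that we need and adapts them to a contact point. Sec.~\ref{Sec3} contains Key Lemma \ref{key}, which is the main new step. Theorems \ref{main}, \ref{local} and \ref{KE} are deduced from it in Sec.~\ref{Sec4}, and Corollary \ref{question} in Sec.~\ref{Sec5}.

\section{Boundary behavior near a contact point}\label{Sec2}

For $x,y\in\mathbb C^n$ we write $x\cdot y:=\sum x_jy_j$, $\langle x,y\rangle:=x\cdot\bar y$ and $(x,y):=\Real\langle x,y\rangle$. Defining functions are positive inside the domain. Throughout,
\begin{equation}\label{km}
(k,m):=(4,2)\ \text{ if } n\geq3,\qquad (k,m):=(6,5/2)\ \text{ if } n=2.
\end{equation}

Fefferman's operator is
$$
J(f):=(-1)^n\det\begin{pmatrix}f&f_{\bar l}\\ f_j&f_{j\bar l}\end{pmatrix}.
$$
Where $f>0$ it equals $f^{n+1}\det\big((-\log f)_{j\bar l}\big)$. We use four classical results.

\medskip

{\bf (A)} (Fefferman \cite{F76}.) Let $\sigma$ be a smooth defining function of a strictly pseudoconvex hypersurface, and set
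\begin{equation}\label{rec}
r_1:=\sigma J(\sigma)^{-\frac1{n+1}},\qquad r_j:=r_{j-1}\Big(1+\frac{1-J(r_{j-1})}{j(n+2-j)}\Big),\quad 2\leq j\leq n+1.
\end{equation}
Then $r:=r_{n+1}$ satisfies $J(r)=1+O(r^{n+1})$. A smooth defining function with this property is called a {\it Fefferman function}. It is locally unique modulo $O(r^{n+2})$. Consequently, if $\Phi$ is a local biholomorphism which is a diffeomorphism up to the boundary, and $\tilde r$ is a Fefferman function of the image, then
\begin{equation}\label{trans}
r=|\det\Phi'|^{-\frac2{n+1}}\,\tilde r\circ\Phi+O(r^{n+2}).
\end{equation}

{\bf (B)} (Fefferman \cite{F74, F79}, Graham \cite{Gr}.) On a smoothly bounded strictly pseudoconvex domain with Fefferman function $r$,
$$
\frac{\pi^n}{n!}K=\frac{\varphi_1}{r^{n+1}}+\varphi_2\log r,
$$
where $\varphi_1,\varphi_2$ are smooth up to the boundary and $\varphi_1=1+O(r^2)$. If $n=2$, then $\varphi_1=1+O(r^3)$.

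\medskip

{\bf (C)} (Cheng and Yau \cite{CY}, Lee and Melrose \cite{LM}.) On such a domain, the complete K\"ahler--Einstein metric $(g_{j\bar l})$ satisfies
$$
\det(g_{j\bar l})=r^{-n-1}\big(1+O(r^{n+1}|\log r|)\big)\quad\text{as } r\to0.
$$

For the last result, use coordinates $(z,w)\in\mathbb C^{n-1}\times\mathbb C$ and put
$$
s:=2\Real w-|z|^2,\qquad\delta_t(z,w):=(tz,t^2w),\qquad\Delta:=\sum_{j=1}^{n-1}\frac{\partial^2}{\partial z_j\partial\bar z_j}.
$$
The symbol $O_j$ denotes a smooth function $f$ near $0$ with $f\circ\delta_t=O(t^j)$ locally uniformly as $t\to0$. By Taylor's formula, the same bound then holds for all derivatives of $f\circ\delta_t$.

\medskip

{\bf (D)} (Chern and Moser \cite{CM}.) Near a smooth strictly pseudoconvex boundary point there are holomorphic coordinates, centered at that point, in which the domain has a defining function
\begin{equation}\label{normal}
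\rho=s-F(z)+O_{k+1}.
\end{equation}
If $n\geq3$, then $F$ is a real polynomial of bidegree $(2,2)$ with $\Delta F=0$. If $n=2$, then $F=2\Real(cz^4\bar z^2)$ with $c\in\mathbb C$. The point is called umbilical if $F=0$. A hypersurface all of whose points are umbilical is locally CR diffeomorphic to $\{s=0\}$.

\medskip

We now transfer (B) and (C) to domains that are smooth only near one point. Let $\nu$ denote the inner unit normal.

\begin{lem}\label{asym}
Let $p$ be a smooth contact point of a bounded domain $\Omega$. Then $\partial\Omega$ is strictly pseudoconvex near $p$, and there is $a>0$ such that
\begin{equation}\label{convex}
(x-y,\nu(y))\geq a|x-y|^2\quad\text{for all } x\in\overline\Omega\text{ and all } y\in\partial\Omega\text{ near } p.
\end{equation}
Let $u:=\frac1{n+1}\log\big(\frac{\pi^n}{n!}K\big)$ or, if $\Omega$ is pseudoconvex, let $u:=\frac1{n+1}\log\det(g_{j\bar l})$. If $r$ is a Fefferman function near $p$, then in both cases
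\begin{equation}\label{u}
u=-\log r+O(r^m)\quad\text{near } p.
\end{equation}
\end{lem}

\begin{proof}
If the enclosing ball has radius $R$, then $(x-p,\nu(p))\geq|x-p|^2/(2R)$ on $\overline\Omega$. So the principal curvatures at $p$ are positive, and Taylor's formula gives \eqref{convex} when $x$ and $y$ both lie in a small neighborhood of $p$. For $x\in\overline\Omega$ outside this neighborhood, $(x-p,\nu(p))$ has a positive lower bound, and \eqref{convex} follows by continuity in $y$.

Next we find smoothly bounded strongly convex domains $\Omega_1\subset\Omega\subset\Omega_2$ which coincide with $\Omega$ near $p$. Write $\Omega=\{f<0\}$ near $p$, where $f$ has positive definite real Hessian. Let $\Omega_1$ be the set where a regularized maximum of $f$ and $|x-p|^2-\varepsilon^2$ is negative, with $\varepsilon$ and then the regularization parameter chosen small.

For $\Omega_2$, consider the support function $H(\theta):=\max_{x\in\overline\Omega}(x,\theta)$ on the unit sphere. By \eqref{convex}, $H$ is smooth with $\nabla^2H+H\,\mathrm{Id}>0$ on a neighborhood $V$ of $-\nu(p)$. Averaging $H$ over rotations close to the identity and adding small constants, we get smooth functions $H_j\geq H$ with $\nabla^2H_j+H_j\,\mathrm{Id}>0$, which converge to $H$ in $C^2_{\rm loc}(V)$. Take a cut-off function $0\leq\chi\leq1$, compactly supported in $V$ and equal to $1$ near $-\nu(p)$. For large $j$, the function $\chi H+(1-\chi)H_j$ is the support function of a suitable $\Omega_2$.

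The Bergman kernel decreases as the domain increases. So does $\det(g_{j\bar l})$, by the Schwarz lemma for volume forms \cite{Yau, MY}. Thus $u$ lies between the corresponding functions for $\Omega_2$ and $\Omega_1$. Both of these satisfy \eqref{u}, by (A), (B) and (C).
\end{proof}

Lower bounds for $C$ will come from Lempert's construction of a left inverse \cite{L81, L82}. We need it for discs which may leave the domain.

\begin{lem}\label{left}
Let $\psi,\xi:\overline{\mathbb D}\to\mathbb C^n$ be continuous, and holomorphic in $\mathbb D$. Suppose that
\begin{equation}\label{support}
\Real\big[\bar\zeta\,\xi(\zeta)\cdot(x-\psi(\zeta))\big]>0\quad\text{for all } x\in\Omega\text{ and }|\zeta|=1.
\end{equation}
Then $C(\psi(\zeta);\psi'(\zeta))\geq(1-|\zeta|^2)^{-1}$ whenever $\zeta\in\mathbb D$ and $\psi(\zeta)\in\Omega$.
\end{lem}

\begin{proof}
For $x\in\Omega$, the function $\zeta\mapsto\xi(\zeta)\cdot(x-\psi(\zeta))$ has winding number one on $\partial\mathbb D$. Hence it has exactly one zero $f(x)\in\mathbb D$, and this zero is simple. By the implicit function theorem, $f:\Omega\to\mathbb D$ is holomorphic. Moreover, $f(\psi(\zeta))=\zeta$ on the open set where $\psi(\zeta)\in\Omega$. The claim follows because $f$ decreases the Carath\'eodory metric.
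\end{proof}

\section{Proof of Key Lemma \ref{key}}\label{Sec3}

Write $\mathcal Lu(x;X):=\sum u_{j\bar l}(x)X_j\overline{X_l}$. For the two functions in Lemma \ref{asym}, $\mathcal Lu$ equals $B^2/(n+1)$ and $E^2$, respectively.

\begin{klem}\label{key}
Let $p$ be a smooth contact point of a bounded domain $\Omega\subset\mathbb C^n$, $n\geq2$, and let $U$ be a neighborhood of $p$. Let $u$ be a smooth real function on $\Omega\cap U$ satisfying \eqref{u}. Suppose that either
$$
{\rm(I)}\quad\mathcal Lu\geq C^2\ \text{ on }\Omega\cap U,\qquad\text{or}\qquad{\rm(II)}\quad\mathcal Lu\leq\kappa^2\ \text{ on }\Omega\cap U.
$$
Then, after shrinking $U$, there is an injective holomorphic map $T:\Omega\cap U\to\mathbb B^n$ such that
\begin{equation}\label{model}
u=-\log(1-|T|^2)+\frac1{n+1}\log|\det T'|^2.
\end{equation}
\end{klem}

The general plan, which is to show that the boundary is spherical and then to identify the potential, is familiar from the work on Cheng's conjecture \cite{FW, HX}. Small complex geodesics near the boundary were studied in \cite{H, BFW} and were used for rigidity in \cite{GZ, DWW}. The use of Hopf's lemma on discs in Step 4) is in the spirit of Burns and Krantz \cite{BK}.

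\begin{proof}
For a holomorphic disc $\psi$, consider the function
\begin{equation}\label{v}
v_\psi(\zeta):=u(\psi(\zeta))+\log(1-|\zeta|^2)
\end{equation}
on $\psi^{-1}(\Omega\cap U)$. It satisfies
$$
\frac{\partial^2v_\psi}{\partial\zeta\partial\bar\zeta}=\mathcal Lu(\psi;\psi')-\frac1{(1-|\zeta|^2)^2}.
$$
In case (I), $v_\psi$ is therefore subharmonic if $\psi$ satisfies the hypothesis of Lemma \ref{left}. In case (II), $v_\psi$ is superharmonic if $\psi(\mathbb D)\subset\Omega$.

In Steps 1)--3) we fix $q\in\partial\Omega$ close to $p$ and prove that $q$ is umbilical. Let $\Phi$ be the coordinate map given by (D) at $q$, and define $\tilde u$ by
\begin{equation}\label{tilde}
\tilde u\circ\Phi=u-\frac1{n+1}\log|\det\Phi'|^2.
\end{equation}
The last term is pluriharmonic. If $\tilde r$ is a Fefferman function of $\{\rho>0\}$, then \eqref{trans} and \eqref{u} give
\begin{equation}\label{utilde}
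\tilde u=-\log\tilde r+O(\tilde r^m).
\end{equation}

\medskip

Step {\bf 1}) Define $P(z,s):=F+sF_1+s^2F_2$, where $F_1=F_2=0$ if $n\geq3$, and
$$
F_1:=\tfrac{16}3\Real(cz^3\bar z),\qquad F_2:=4\Real(cz^2)\qquad\text{if } n=2.
$$
Then $P\circ\delta_t=t^kP$. We {\bf claim} that $\tilde r$ can be chosen with
\begin{equation}\label{rP}
\tilde r=s-P+O_{k+1}.
\end{equation}

Note that $J(s)=1$. On functions of $(z,s)$, the complex Laplacian of the K\"ahler metric with potential $-\log s$ is
$$
\Delta_0=s\Delta+s^2\partial_s^2-(n-1)s\partial_s,
$$
where $\Delta$ acts with $s$ held fixed. Since $-\log(s-\varepsilon P)=-\log s+\varepsilon P/s+O(\varepsilon^2)$, we obtain
\begin{equation}\label{lin}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}J(s-\varepsilon P)=(\Delta_0-n-1)\frac Ps=\Delta P+sP_{ss}-(n+1)P_s.
\end{equation}
The right hand side vanishes. For $n\geq3$ this is the condition $\Delta F=0$. For $n=2$ it follows from $\Delta F=3F_1$, $\Delta F_1=4F_2$ and $\Delta F_2=0$.

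Now let $f=s-P+O_{k+1}$. Then $t^{-2}f\circ\delta_t=s-t^{k-2}P+O(t^{k-1})$ in $C^2_{\rm loc}$. Using the vanishing of \eqref{lin} and $2(k-2)\geq k-1$, we get
$$
J(f)\circ\delta_t=J(t^{-2}f\circ\delta_t)=1+O(t^{k-1}),
$$
that is, $J(f)=1+O_{k-1}$. The defining function $\sigma:=\rho(1-F_1-\rho F_2)$ has the form $s-P+O_{k+1}$. By induction, so does every $r_j$ in \eqref{rec}. This proves \eqref{rP}.

\medskip

Step {\bf 2}) If $n\geq3$, let $e\in\mathbb C^{n-1}$ be any unit vector and put $h(\zeta):=F(e)$. If $n=2$, let $e:=1$ and $h(\zeta):=2c\zeta^2$. In both cases $\Real h(\zeta)=F(\zeta e)$ for $|\zeta|=1$. For small $t>0$ define
$$
\gamma_t^\pm(\zeta):=\Big(t\zeta e,\ \tfrac12\big(t^2+t^kh(\zeta)\pm t^{k+1/2}\big)\Big),\qquad\psi_t^\pm:=\Phi^{-1}\circ\gamma_t^\pm.
$$
By \eqref{normal}, uniformly on $\overline{\mathbb D}$,
\begin{equation}\label{rhogamma}
\rho\circ\gamma_t^\pm=t^2(1-|\zeta|^2)+t^k\big(\Real h(\zeta)-F(\zeta e)\big)\pm t^{k+1/2}+O(t^{k+1}).
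\end{equation}
The second term is $O(t^k(1-|\zeta|^2))$. Hence $\psi_t^+(\overline{\mathbb D})\subset\Omega\cap U$ for small $t$. Also, $\psi_t^-$ maps any given compact subset of $\mathbb D$ into $\Omega\cap U$ for small $t$.

We check that $\psi:=\psi_t^-$ satisfies \eqref{support} with the row vector
$$
\xi(\zeta):=(-t\bar e,\zeta)\,\Phi'(\psi(\zeta)).
$$
Let $|\zeta|=1$. By \eqref{rhogamma}, $\psi(\zeta)$ lies outside $\overline\Omega$, at a distance $d$ comparable to $t^{k+1/2}$. Write $\psi(\zeta)=y-d\,\nu(y)$ with $y\in\partial\Omega$. By \eqref{normal},
$$
\partial\rho(\gamma_t^-(\zeta))=(-t\bar\zeta\bar e,1)+O(t^{k-1}).
$$
So, with $\varrho:=\rho\circ\Phi$,
$$
\bar\zeta\,\xi(\zeta)=\partial\varrho(\psi(\zeta))+O(t^{k-1})=\partial\varrho(y)+O(t^{k-1}).
$$
Moreover, $2\Real(\partial\varrho(y)\cdot V)=|\nabla\varrho(y)|\,(V,\nu(y))$ for every vector $V$. By \eqref{convex}, there are constants $a_1,a_2>0$, independent of $t$, $\zeta$ and $x\in\Omega$, such that for small $t$,
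\begin{align*}
\Real\big[\bar\zeta\,\xi(\zeta)\cdot(x-\psi(\zeta))\big]&\geq a_1\big(|x-y|^2+d\big)-a_2t^{k-1}\big(|x-y|+d\big)\\
&\geq\frac{a_1}2\,d-\frac{a_2^2}{4a_1}\,t^{2k-2}.
\end{align*}
This is positive for small $t$, because $2k-2>k+1/2$.

\medskip

Step {\bf 3}) Put
$$
Q(\zeta):=\frac{P(\zeta e,1-|\zeta|^2)-\Real h(\zeta)}{1-|\zeta|^2}.
$$
By \eqref{rP},
$$
\tilde r\circ\gamma_t^\pm=t^2(1-|\zeta|^2)\big(1-t^{k-2}Q\big)+O(t^{k+1/2}).
$$
Together with \eqref{utilde}, this gives, locally uniformly in $\mathbb D$,
\begin{equation}\label{limit}
\tilde u\circ\gamma_t^\pm+\log(1-|\zeta|^2)+2\log t=t^{k-2}Q+O(t^{k-3/2})+O(t^{2m}).
\end{equation}
By \eqref{km}, $2m>k-2$, so both error terms are $o(t^{k-2})$. The left hand side of \eqref{limit} differs from $v_{\psi_t^\pm}$ by a harmonic function. Use $\psi_t^-$ in case (I) and $\psi_t^+$ in case (II), divide by $t^{k-2}$, and let $t\to0$. By Step 2), $Q$ is subharmonic on $\mathbb D$ in case (I), and superharmonic in case (II).

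If $n\geq3$, then
$$
Q=-F(e)(1+|\zeta|^2),\qquad Q_{\zeta\bar\zeta}=-F(e).
$$
Since $e$ is arbitrary, $F$ does not change sign. But $F$ is harmonic and $F(0)=0$, so $F=0$.

If $n=2$, then with $\tau:=|\zeta|^2$ we have
$$
\tau^2+\tfrac83\tau(1-\tau)+2(1-\tau)^2-1=(1-\tau)\big(1-\tfrac\tau3\big),
$$
and therefore
$$
Q=2\Real(c\zeta^2)\Big(1-\frac{|\zeta|^2}3\Big),\qquad Q_{\zeta\bar\zeta}=-2\Real(c\zeta^2).
$$
The last function changes sign unless $c=0$. In both cases, $q$ is umbilical.

\medskip

Step {\bf 4}) By (D), there is a smooth CR diffeomorphism from a neighborhood of $p$ in $\partial\Omega$ onto a neighborhood of $0$ in $\{s=0\}$, sending $p$ to $0$. By Lewy's extension theorem (see \cite{Bo}), it extends holomorphically to the pseudoconvex side, smoothly up to the boundary. From now on $\Phi$ denotes this extension. Its differential at $p$ is complex linear and maps a real hyperplane onto a real hyperplane, so it is invertible. After shrinking $U$, the map $\Phi$ is thus a diffeomorphism of $\overline\Omega\cap U$ onto a relative neighborhood of $0$ in $\{s\geq0\}$, holomorphic in the interior.

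Define $\tilde u$ by \eqref{tilde}. Since $s$ is a Fefferman function, \eqref{trans} and \eqref{u} give
\begin{equation}\label{phi}
\phi:=\tilde u+\log s=O(s^2).
\end{equation}
Take $(z,w)$ close to $0$ with $t^2:=s(z,w)>0$, and a unit vector $e\in\mathbb C^{n-1}$. Put
$$
\gamma(\zeta):=(z+t\zeta e,\ w+t\zeta\,\bar z\cdot e),\qquad\psi:=\Phi^{-1}\circ\gamma.
$$
Then $s\circ\gamma=t^2(1-|\zeta|^2)$, so $\psi(\mathbb D)\subset\Omega\cap U$ and $\psi(\partial\mathbb D)\subset\partial\Omega$. The row vector
$$
\xi(\zeta):=(-\zeta\bar z-t\bar e,\ \zeta)\,\Phi'(\psi(\zeta))
$$
satisfies $\bar\zeta\,\xi(\zeta)=\partial(s\circ\Phi)(\psi(\zeta))$ for $|\zeta|=1$. So \eqref{support} follows from \eqref{convex}. Since $\phi\circ\gamma-v_\psi$ is harmonic, $\phi\circ\gamma$ is subharmonic in case (I) and superharmonic in case (II).

For $x<0$, let $M(x)$ be the mean over the circle $|\zeta|=\exp x$ of $\phi\circ\gamma$ in case (I), and of $-\phi\circ\gamma$ in case (II). Then $M$ is convex and non-decreasing. By \eqref{phi}, $M(x)=O(x^2)$ as $x\to0^-$. Hence the slopes of $M$ are non-negative and increase to $0$, so $M\equiv0$. Letting $x\to-\infty$, we find $\phi(z,w)=0$.

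We have shown that $\tilde u=-\log s$ near $0$. The Cayley transform
$$
S(z,w):=\Big(\frac{\sqrt2\,z}{1+w},\ \frac{1-w}{1+w}\Big)
$$
satisfies $1-|S|^2=s\,|\det S'|^{2/(n+1)}$. So \eqref{model} holds with $T:=S\circ\Phi$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{local} and \ref{KE}}\label{Sec4}

To pass from \eqref{model} to a global statement, we use a form of Lu's uniformization theorem \cite{Lu} without completeness. This step is not new. The continuation argument is that of Dong and Wong \cite{DW} (see also \cite[Sec.~4]{D} and \cite{DWW}), and more general results are due to Huang and Li \cite{HL} and to Ebenfelt, Treuer and Xiao \cite{ETX}. We include a short proof of the version we need.

\begin{pro}\label{global}
Let $\Omega\subset\mathbb C^n$ be a bounded domain, and put $c_n:=n!/\pi^n$. Suppose that on some ball $V\subset\Omega$ there is a holomorphic map $T:V\to\mathbb B^n$ with
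\begin{equation}\label{KT}
K\cdot(1-|T|^2)^{n+1}=c_n|\det T'|^2.
\end{equation}
Then $T$ extends to a biholomorphism from $\Omega$ onto $\mathbb B^n\setminus N$, with $N$ as in Theorem \ref{local}. If $\Omega$ has $C^\infty$ boundary, then $N=\emptyset$.
\end{pro}

\begin{proof}
After composing with an automorphism of $\mathbb B^n$, we may assume that $T(z_0)=0$ for some $z_0\in V$. Put $D:=\det T'$, which has no zeros in $V$ by \eqref{KT}. Polarization gives
\begin{equation}\label{polar}
K(z,\zeta)=c_n\,D(z)\overline{D(\zeta)}\,\big(1-\langle T(z),T(\zeta)\rangle\big)^{-n-1}\quad\text{on } V\times V.
\end{equation}
Setting $\zeta=z_0$ shows that $D$ extends holomorphically to $\Omega$. Differentiating in $\bar\zeta$ at $z_0$ shows that $DT$ does too, since $T'(z_0)$ is invertible. So $T$ is holomorphic on the connected set $\{D\neq0\}$, and there $K\cdot(1-|T|^2)^{n+1}=c_n|D|^2$ by real analyticity. In particular $|T|\neq1$, and hence $|T|<1$, on this set.

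By Riemann's extension theorem and the maximum principle, $T$ extends to a holomorphic map $\Omega\to\mathbb B^n$. Then $D=\det T'$, \eqref{KT} and \eqref{polar} hold globally. Since $K>0$, the function $D$ has no zeros.

Consider the operator $h\mapsto D\cdot(h\circ T)$ on the Bergman space $A^2(\mathbb B^n)$. By \eqref{polar}, it sends $\overline{D(\zeta)}K_{\mathbb B^n}(\cdot,T(\zeta))$ to $K(\cdot,\zeta)$ and preserves the inner products of these functions. They span dense subspaces of $A^2(\mathbb B^n)$ and $A^2(\Omega)$, because $T(\Omega)$ is open. So the operator is unitary onto $A^2(\Omega)$. In particular,
$$
1=D\cdot(h_0\circ T),\qquad z_j=D\cdot(h_j\circ T)\quad(1\leq j\leq n)
$$
for some $h_0,\dots,h_n\in A^2(\mathbb B^n)$. Thus $z_j=(h_j/h_0)\circ T$, and $T$ is injective. It follows that the restriction $A^2(\mathbb B^n)\to A^2(T(\Omega))$ is unitary. Therefore $N:=\mathbb B^n\setminus T(\Omega)$ has measure zero, and all $L^2$ holomorphic functions extend across it.

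Now suppose that $\Omega$ has $C^\infty$ boundary. The bounded map $T^{-1}$ extends to a holomorphic map $G:\mathbb B^n\to\overline\Omega$. Let $x\in N$. Then $G(x)\in\partial\Omega$, for otherwise $x=T(G(x))$ by continuity. As $G(x)$ is not an interior point of $\overline\Omega$, we get $\det G'(x)=0$. Hence $N=\{\det G'=0\}$, and $\Omega\cong\mathbb B^n\setminus N$ is pseudoconvex.

By Diederich and Forn{\ae}ss \cite{DF}, there is a continuous function $\eta$ on $\overline\Omega$ which is negative and plurisubharmonic in $\Omega$ and vanishes on $\partial\Omega$. The continuous function $\eta\circ G$ is plurisubharmonic off the analytic set $N$, and hence on $\mathbb B^n$. It is negative off $N$ and zero on $N$. By the maximum principle, $N=\emptyset$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{local}]
By Lemma \ref{asym}, Key Lemma \ref{key} applies to $u=\frac1{n+1}\log(K/c_n)$. For this function \eqref{model} is the same as \eqref{KT}, so Proposition \ref{global} gives the conclusion.
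\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The domain has a smooth contact point. By the preceding proof and the last assertion of Proposition \ref{global}, each of the inequalities in (i) and (iii) implies (ii). In particular, if $L(\Omega)\leq1/\sqrt{n+1}$, then $\Omega$ is biholomorphic to the ball and $L(\Omega)=1/\sqrt{n+1}$. This proves \eqref{Lu}. Condition (ii) implies (i), (iii) and (iv) by \eqref{ball}, since holomorphic maps decrease $\kappa$.

Assume (iv), and take $x,y\in\Omega$ and nonzero vectors $X,Y$. Let $f\in\mathcal O(\Omega,\mathbb D)$ and $\psi\in\mathcal O(\mathbb D,\Omega)$ satisfy $f(x)=0$, $\psi(0)=y$ and $a\psi'(0)=Y$. Applying (iv) to $\psi\circ f$, we get
$$
|f'(x)X|\,B(y;Y)\leq|a|\,B(x;X).
$$
Optimizing over $f$ and $\psi$ yields
$$
\frac{B(y;Y)}{\kappa(y;Y)}\leq\frac{B(x;X)}{C(x;X)}.
$$
If (iii) fails, the left hand side exceeds $\sqrt{n+1}$ for some $(y,Y)$, and then (i) holds. So (iv) implies (i) or (iii), and hence (ii).
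\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{KE}]
If $\Omega$ is covered by $\mathbb B^n$, the covering map is a local isometry for both $E$ and $\kappa$. Hence $E=\kappa\geq C$.

Conversely, assume Condition 1 or 2. By Lemma \ref{asym}, Key Lemma \ref{key} applies to $u=\frac1{n+1}\log\det(g_{j\bar l})$. By \eqref{model}, the metric $(g_{j\bar l})=(u_{j\bar l})$ has constant negative holomorphic sectional curvature on an open set. The function $u$ is real analytic, since it solves the elliptic equation $\det(u_{j\bar l})=\exp((n+1)u)$. So the curvature is constant on all of $\Omega$. As the metric is complete, the universal cover of $\Omega$ is biholomorphic to $\mathbb B^n$.
\end{proof}

\section{Application to a question of Chen, Xiong and Zhang}\label{Sec5}

Fix $z\in\Omega$, and choose linear coordinates in which $B(z;X)=|X|$. The Bergman representative coordinate at $z$ is the meromorphic map $W=(W_1,\dots,W_n)$ given by
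$$
W_j(x):=\frac\partial{\partial\bar\zeta_j}\Big|_{\zeta=z}\log\frac{K(x,\zeta)}{K(\zeta)}.
$$
It satisfies $W(z)=0$. The derivative $\partial W_j/\partial x_l$ is the polarization of $(\log K)_{l\bar j}$, evaluated at $(x,\bar z)$. Hence $W'(z)=\mathrm{Id}$, and a comparison of first order Taylor polynomials gives
\begin{equation}\label{normalcoord}
|W'(x)Y|=\big(1+O(|x-z|^2)\big)\,B(x;Y),
\end{equation}
with constants that are locally uniform in $z$.

On the space $\{f\in A^2(\Omega):f(z)=0\}$, the functional $f\mapsto f'(z)X$ has norm $\sqrt{K(z)}\,B(z;X)$ and is represented by $K(\cdot,z)\langle W,X\rangle$. Inequality \eqref{CXZ} is the Cauchy--Schwarz inequality for $f=b_zc_{z,X}$. So equality holds only if $c_{z,X}$ is a constant multiple of $\langle W,X\rangle$.

\begin{proof}[\bf Proof of Corollary \ref{question}]
By the above, for each unit vector $X$ the function $\langle W,X\rangle$ is holomorphic and bounded on $\Omega$, and a multiple of it is extremal for $C(z;X)$. With $H(X):=\sup_\Omega|\langle W,X\rangle|$, this says that $C(z;X)=1/H(X)$. For any other unit vector $Y$, the function $\langle W,Y\rangle/H(Y)$ competes in the definition of $C(z;X)$. Therefore
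$$
H(Y)\geq|\langle X,Y\rangle|\,H(X)\geq\big(1-\tfrac12|X-Y|^2\big)H(X).
$$
Exchanging $X$ and $Y$, we see that $\log H$ has zero derivative on the unit sphere. So $H$ is a constant $R(z)$. Thus $B(z;\cdot)=R(z)\,C(z;\cdot)$, and by the maximum principle $W$ maps $\Omega$ into the open ball of radius $R(z)$ centered at $0$.

The Carath\'eodory metric of this ball is at least $1/R(z)$ times the Euclidean norm. So for $x$ near $z$, \eqref{normalcoord} gives
$$
\frac{B(x;Y)}{R(x)}=C(x;Y)\geq\frac{|W'(x)Y|}{R(z)}=\big(1+O(|x-z|^2)\big)\frac{B(x;Y)}{R(z)}.
$$
Exchanging $x$ and $z$, we obtain $\log R(x)-\log R(z)=O(|x-z|^2)$. Hence $R$ is constant, and $B=RC$ on $\Omega$. If $R^2\geq n+1$, Condition (i) of Theorem \ref{main} holds. Otherwise Condition (iii) holds, because $C\leq\kappa$. In either case $\Omega$ is biholomorphic to $\mathbb B^n$.
\end{proof}

\begin{thebibliography}{99}
\small

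\bibitem{Bo} A. Boggess, \emph{CR Manifolds and the Tangential Cauchy--Riemann Complex}, CRC Press, Boca Raton, FL, 1991.

\bibitem{BFW} F. Bracci, J. E. Forn{\ae}ss and E. F. Wold, \emph{Comparison of invariant metrics and distances on strongly pseudoconvex domains and worm domains}, Math. Z. {\bf 292} (2019), 879--893.

\bibitem{BK} D. Burns and S. G. Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. {\bf 7} (1994), 661--676.

\bibitem{BS} D. Burns and S. Shnider, \emph{Spherical hypersurfaces in complex manifolds}, Invent. Math. {\bf 33} (1976), 223--246.

\bibitem{CXZ} B.-Y. Chen, Y. Xiong and L. Zhang, \emph{Equality between the Bergman metric and Carath\'eodory metric}, arXiv:2308.02359.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. {\bf 33} (1980), 507--544.

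\bibitem{CM} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. {\bf 133} (1974), 219--271.

\bibitem{CW} W. S. Cheung and B. Wong, \emph{Remarks on two theorems of Qi-Keng Lu}, Sci. China Ser. A {\bf 51} (2008), 773--776.

\bibitem{Di} K. Diederich, \emph{Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten}, Math. Ann. {\bf 187} (1970), 9--36.

\bibitem{DF} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. {\bf 39} (1977), 129--141.

\bibitem{D} R. X. Dong, \emph{Equality in Suita's conjecture and metrics of constant Gaussian curvature}, arXiv preprint, 2018.

\bibitem{DWW} R. X. Dong, R. Wang and B. Wong, \emph{Local rigidity of the Bergman metric and of the K\"ahler Carath\'eodory metric}, arXiv:2408.09572.

\bibitem{DW} R. X. Dong and B. Wong, \emph{Bergman--Calabi diastasis and K\"ahler metric of constant holomorphic sectional curvature}, Pure Appl. Math. Q. {\bf 18} (2022), 481--502.

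\bibitem{ETX} P. Ebenfelt, J. N. Treuer and M. Xiao, \emph{A new strong rigidity phenomenon for the Bergman metric}, arXiv:2608.15998.

\bibitem{F74} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. {\bf 26} (1974), 1--65.

\bibitem{F76} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. {\bf 103} (1976), 395--416.

\bibitem{F79} C. Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. {\bf 31} (1979), 131--262.

\bibitem{FW} S. Fu and B. Wong, \emph{On strictly pseudoconvex domains with K\"ahler--Einstein Bergman metrics}, Math. Res. Lett. {\bf 4} (1997), 697--703.

\bibitem{GZ} H. Gaussier and A. Zimmer, \emph{A metric analogue of Hartogs' theorem}, Geom. Funct. Anal. {\bf 32} (2022), 1041--1062.

\bibitem{Gr} C. R. Graham, \emph{Scalar boundary invariants and the Bergman kernel}, Complex Analysis II, 108--135, Lecture Notes in Math., 1276, Springer, Berlin, 1987.

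\bibitem{IG} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\mathbb C^n$ with smooth boundary}, Trans. Amer. Math. Soc. {\bf 207} (1975), 219--240.

\bibitem{H} X. Huang, \emph{A preservation principle of extremal mappings near a strongly pseudoconvex point and its applications}, Illinois J. Math. {\bf 38} (1994), 283--302.

\bibitem{HL} X. Huang and S.-Y. Li, \emph{Bergman metrics as pull backs of the Fubini--Study metrics}, arXiv preprint, 2023.

\bibitem{HX} X. Huang and M. Xiao, \emph{Bergman--Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries}, J. Reine Angew. Math. {\bf 770} (2021), 183--203.

\bibitem{Ko} A. Kor\'anyi, \emph{A Schwarz lemma for bounded symmetric domains}, Proc. Amer. Math. Soc. {\bf 17} (1966), 210--213.

\bibitem{LM} J. Lee and R. Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere equation}, Acta Math. {\bf 148} (1982), 159--192.

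\bibitem{L81} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France {\bf 109} (1981), 427--474.

\bibitem{L82} L. Lempert, \emph{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. {\bf 8} (1982), 257--261.

\bibitem{Look} K. H. Look (Q.-K. Lu), \emph{Schwarz lemma and analytic invariants}, Sci. Sinica {\bf 7} (1958), 453--504.

\bibitem{Lu} Q.-K. Lu, \emph{On K\"ahler manifolds with constant curvature}, Chinese Math.--Acta {\bf 8} (1966), 283--298.

\bibitem{MY} N. Mok and S.-T. Yau, \emph{Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. {\bf 39}, Part 1 (1983), 41--59.

\bibitem{St} C. M. Stanton, \emph{A characterization of the ball by its intrinsic metrics}, Math. Ann. {\bf 264} (1983), 271--275.

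\bibitem{Wa} L. Wang, \emph{K\"ahlerity of invariant metrics on pseudoconvex domain of dimension two}, arXiv:2508.19992.

\bibitem{W} B. Wong, \emph{On the holomorphic curvature of some intrinsic metrics}, Proc. Amer. Math. Soc. {\bf 65} (1977), 57--61.

\bibitem{Yau} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. {\bf 100} (1978), 197--203.

\end{thebibliography}

\end{document}
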